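\documentclass[a4paper,11pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}

\makeatletter
\def\ps@pprintTitle{%
  \let\@oddhead\@empty
  \let\@evenhead\@empty
  \def\@oddfoot{\reset@font\hfil\thepage\hfil}
  \let\@evenfoot\@oddfoot
}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\J{\mathcal{J}}
\def\cP{\mathcal{P}}

\begin{document}

\begin{frontmatter}
\title{On Connecting the Realizations of a Joint Degree Matrix:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A joint degree matrix prescribes, for all $i$ and $j$, how many edges of a graph join a
vertex of degree $i$ to a vertex of degree $j$. It is known that any two simple graphs
realizing the same matrix are linked by swaps in which two vertices of equal degree trade
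neighbors. We give a short, self-contained proof of this theorem. We keep a partition of
the vertices for which the two graphs have the same edge counts, and refine it until all
classes are singletons. One lemma, proved by dealing a sorted deck of cards, makes each
refinement possible. The argument has no case analysis and uses no earlier theorem on swaps.
\end{abstract}
\begin{keyword}
joint degree matrix\sep restricted swap\sep degree sequence\sep partition refinement
\MSC[2010] 05C07\sep 05C82
\end{keyword}
\end{frontmatter}

\section{Introduction}
\noindent
Networks with the same degree sequence can differ greatly in how their high and low degree
vertices are attached to one another. The {\em joint degree matrix} (JDM) records this
information, by counting the edges between each pair of degree classes. A natural way to
sample the graphs with a given JDM is a random walk whose steps are {\em restricted swap
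operations} (RSOs), in which two vertices of the same degree trade neighbors. For this to
work, the walk must be able to reach every realization. Precise definitions are in
Section~\ref{sec:def}.

\medskip\noindent
Stanton and Pinar \cite{stanton} proposed to prove this by deleting one vertex at a time.
Czabarka, Dutle, Erd\H{o}s and Mikl\'os \cite{CDEM} found a gap in that induction, and
established the theorem by another route \cite[Theorem~8]{CDEM}. Their proof has three
stages. First both graphs are balanced, with the help of a potential function. Next the
degree spectra are matched, by applying Ryser's theorem \cite{ryser} to auxiliary bipartite
graphs and lifting the resulting swaps. Finally the subgraphs inside and between the degree
classes are matched, using the swap theorem for degree sequences \cite{pet,havel,hakimi}
and Ryser's theorem again. A different proof is due to Amanatidis, Green and Mihail
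\cite[Lemma~7]{AGM}. It is an induction on the size of the symmetric difference of the two
graphs, and treats the local configurations of this difference case by case.

\medskip\noindent
In this paper we return to the vertex-by-vertex plan, but instead of deleting a vertex we
move it into a class of its own. Section~\ref{sec:idea} explains the idea, and
Section~\ref{sec:proof} contains the proof. It consists of one lemma, in which a single kind
of step is repeated, and a short induction. It needs no auxiliary graphs and no case
analysis, and the classical swap theorems are neither quoted nor reproved. The price is a
longer sequence of swaps than that of \cite{AGM}.

\medskip\noindent
Several ingredients have earlier sources. Edge counts over a general vertex partition appear
in \cite{AGM}, and in Czabarka's partition adjacency matrix model (see \cite{skeleton}).
The swap that we use to even out two vertices of a class is the balancing swap of
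\cite[Lemma~4]{CDEM}; a similar one occurs in \cite{AGM}. Dealing a sorted list cyclically
is a standard device, which underlies, for instance, the sorted monomials of Sturmfels
\cite[Chapter~14]{sturmfels}. Splitting off one vertex at a time with its fair share of
the edges is in the spirit of Baranyai \cite{baranyai} and of Hilton's amalgamation
method \cite{hilton}. What we have not seen elsewhere is the use of partition refinement
to prove swap connectivity, with the deal as a common target for the two graphs.

\medskip\noindent
Section~\ref{sec:obs} collects some by-products of the proof, and
Section~\ref{sec:further} mentions two questions.

\section{Definitions}\label{sec:def}
\noindent
All graphs are finite, simple and labeled, and $d(v)$ is the degree of the vertex $v$.

\begin{definition}
Let $G$ be a graph with no isolated vertices and with maximum degree $\Delta$. Its
{\em joint degree matrix} is the $\Delta\times\Delta$ matrix $\J$ in which $\J_{ij}$ counts
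the edges whose ends have degrees $i$ and $j$. A matrix arising in this way is a
{\em graphical JDM}.
\end{definition}

\noindent
A graphical JDM $\J$ determines the number of vertices of each degree. As in \cite{CDEM}, we
fix a vertex set $V=V_1\cup\dots\cup V_\Delta$ with parts of these sizes. A {\em realization}
of $\J$ is a graph on $V$ with JDM $\J$ in which the vertices of $V_i$ have degree $i$. The
nonempty sets $V_i$ form the {\em degree partition}. A partition of $V$ is {\em admissible}
if each of its classes lies inside some $V_i$.

\begin{definition}
Let $a,b,x,y$ be distinct vertices such that $ax$ and $by$ are edges, while $bx$ and $ay$
are not. The {\em swap} $ax,by\Rightarrow bx,ay$ replaces the first two pairs by the last
two. It is an {\em RSO} if $d(a)=d(b)$.
\end{definition}

\noindent
Swaps preserve all degrees, and every RSO can be undone by an RSO.

\medskip\noindent
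For $X,Y\subseteq V$, let $e_G(X,Y)$ be the number of ordered pairs $(x,y)\in X\times Y$ with
$xy\in E(G)$. We write $v$ for $\{v\}$, so $e_G(v,Y)$ is the number of neighbors of $v$ in
$Y$. Two graphs $G$ and $H$ {\em agree on} a partition $\cP$ of $V$ if
\[
e_G(U,W)=e_H(U,W)\qquad\text{for all } U,W\in\cP .
\]
Any two realizations of $\J$ agree on the degree partition, since $e_G(V_i,V_j)$ is
$\J_{ij}$ for $i\ne j$ and $2\J_{ii}$ for $i=j$. Two graphs that agree on the partition
into singletons are equal.

\begin{remark}\label{rem:swap}
{\rm Consider a swap $ax,by\Rightarrow bx,ay$ with $a$ and $b$ in the same class of $\cP$.
Each of $x$ and $y$ exchanges a neighbor for another one from the same class, while $a$
and $b$ trade neighbors with each other. So for every $W\in\cP$ the swap preserves $e(v,W)$
for $v\notin\{a,b\}$, and it preserves $e(a,W)+e(b,W)$. Hence it preserves $e(U,W)$ for all
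$U,W\in\cP$. In particular, RSOs take realizations to realizations.}
\end{remark}

\section{The induction---refining instead of deleting}\label{sec:idea}
\noindent
Deleting a vertex $v$ lowers the degrees of its neighbors, and so rearranges the degree
classes. For this reason $G-v$ and $H-v$ can have different JDMs even when $G$ and $H$ have
the same JDM and $v$ has the same neighbors in both. The example in \cite{CDEM} is a
six-cycle and a pair of triangles.

\medskip\noindent
If we keep $v$, and only declare $\{v\}$ to be a new class, then no degree changes and the
partition stays admissible. Much less is required of $v$, too. For the graphs to agree on
the finer partition, it suffices that $v$ has the same {\em number} of neighbors in each old
class in $G$ as in $H$. We never have to match individual edges, because they are matched
automatically once all classes are singletons.

\section{Any two realizations are connected by RSOs}\label{sec:proof}
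\noindent
Fix a graphical JDM $\J$. We first show that the numbers just mentioned can be made equal
for all vertices of a class.

\begin{lemma}\label{lem:deal}
Let $G$ and $H$ be realizations that agree on an admissible partition
$\cP=\{W_1,\dots,W_k\}$, and let $C\in\cP$. Then $G$ and $H$ can be transformed by RSOs into
realizations $G'$ and $H'$ that agree on $\cP$ and satisfy
$e_{G'}(v,W)=e_{H'}(v,W)$ for all $v\in C$ and $W\in\cP$.
\end{lemma}

\begin{proof}
Make a deck of $e_G(C,W_1)$ cards marked $W_1$, followed by $e_G(C,W_2)$ cards marked $W_2$,
and so on. Seat the vertices of $C$ around a table, and deal the cards to them in this
order, one at a time, going round the table. For $v\in C$ and a union $X$ of classes, let
$t(v,X)$ be the number of cards dealt to $v$ that are marked with a class contained in $X$.
From any run of consecutive cards, two players receive numbers of cards that differ by at
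most one. Thus
\begin{equation}\label{eq:fair}
t(a,X)+1\ge t(b,X)\qquad\text{for all } a,b\in C \text{ and } X=W_p\cup W_{p+1}\cup\dots\cup W_q .
\end{equation}

\noindent
The graph $H$ gives the same deck as $G$. By Remark~\ref{rem:swap} it is therefore enough to
show that swaps $ax,by\Rightarrow bx,ay$ with $a,b\in C$ can bring $G$ to a graph in which
\begin{equation}\label{eq:goal}
e(v,W_i)=t(v,W_i)\qquad\text{for all } v\in C
\end{equation}
holds for $i=1,\dots,k$. Such swaps are RSOs, and they do not alter the deck. Here $e$ always
refers to the current graph.

\medskip\noindent
Let $i$ be the least index for which (\ref{eq:goal}) fails. Both sides of (\ref{eq:goal})
sum to $e(C,W_i)$ over $v\in C$, so there are $a,b\in C$ with $e(a,W_i)>t(a,W_i)$ and
$e(b,W_i)<t(b,W_i)$. By (\ref{eq:fair}) and the choice of $i$,
\begin{equation}\label{eq:key}
e(a,X)\ \ge\ t(a,X)+1\ \ge\ t(b,X)\ >\ e(b,X)
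\end{equation}
both for $X=W_i$ and for $X=W_1\cup\dots\cup W_i$. So $a$ has more neighbors than $b$ in
$W_i$ and, since $d(a)=d(b)$, fewer neighbors than $b$ in $Y=W_{i+1}\cup\dots\cup W_k$. Each
of the sets $W_i$ and $Y$ contains both or neither of $a$ and $b$, so a possible edge $ab$
does not affect these comparisons. Hence some $x\in W_i\setminus\{a,b\}$ is adjacent to $a$
but not to $b$, and some $y\in Y\setminus\{a,b\}$ is adjacent to $b$ but not to $a$.

\medskip\noindent
The swap $ax,by\Rightarrow bx,ay$ lowers $e(a,W_i)$ by one, raises $e(b,W_i)$ by one, and
changes no other number $e(v,W_h)$ with $h\le i$. It therefore keeps (\ref{eq:goal}) for the
indices below $i$, and decreases $\sum_{v\in C}|e(v,W_i)-t(v,W_i)|$ by two. Repeating this
step, we obtain (\ref{eq:goal}) for $i$, and then for each later index in turn.
\end{proof}

\noindent
The main result now follows by splitting off vertices.

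\begin{theorem}\label{th:conn}
Any realization of a graphical JDM can be transformed into any other by a sequence of RSOs.
\end{theorem}

\begin{proof}
We show, by induction on $|V|-|\cP|$, that two realizations $G$ and $H$ are connected by RSOs
whenever they agree on an admissible partition $\cP$. The theorem is the case of the degree
partition.

\medskip\noindent
If all classes of $\cP$ are singletons, then $G=H$. Otherwise choose $C\in\cP$ with
$|C|\ge2$, and take $G'$ and $H'$ from Lemma~\ref{lem:deal}. Pick $v\in C$, and split $C$
into $\{v\}$ and $D=C\setminus\{v\}$. The new partition is admissible. Its new edge counts
are $e(v,v)=0$, the numbers $e(v,W)$ for $W\in\cP\setminus\{C\}$, and, for the same $W$,
\begin{gather*}
e(D,W)=e(C,W)-e(v,W),\\
e(v,D)=e(v,C),\qquad e(D,D)=e(C,C)-2e(v,C).
\end{gather*}
By the lemma, all of these are the same in $G'$ and in $H'$. So $G'$ and $H'$ agree on the
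new partition, and by induction they are connected by RSOs. As RSOs can be undone, we can
go from $G$ through $G'$ and $H'$ to $H$.
\end{proof}

\section{Some observations on the proof}\label{sec:obs}
\noindent
Nothing in this section is needed for Theorem~\ref{th:conn}.

\subsection*{The number of swaps}
\noindent
Suppose the realizations have $n$ vertices and $m$ edges. In Lemma~\ref{lem:deal}, the sum
$\sum_{v\in C}|e(v,W_i)-t(v,W_i)|$ is at most $2e(C,W_i)$, so the index $i$ costs at most
$e(C,W_i)$ swaps. One application of the lemma thus uses at most $e(C,V)\le 2m$ swaps in each
graph, and the whole proof uses at most $4m(n-1)$. The longer argument of \cite{AGM} is more
economical in this respect. Amanatidis and Kleer \cite{AK}, who use it for two degree classes,
note that it needs at most $\frac32|E(G)\triangle E(H)|$ swaps.

\subsection*{Classes with almost equal degrees}
\noindent
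For an arbitrary partition, swaps that preserve the edge counts need not connect the
realizations, as Erd\H{o}s, Hartke, van Iersel and Mikl\'os showed
\cite[Theorem~3.3]{skeleton}. The deal does, however, allow a little freedom in the degrees.

\begin{theorem}\label{th:almost}
Let $G$ and $H$ be graphs on $V$ that give every vertex the same degree and agree on a
partition $\cP$. Suppose that the degrees within each class of $\cP$ differ by at most one.
Then $G$ can be transformed into $H$ by swaps $ax,by\Rightarrow bx,ay$ in which $a$ and $b$
lie in a common class of $\cP$.
\end{theorem}

\begin{proof}
The hypothesis on degrees survives refinement, and all swaps in Section~\ref{sec:proof} are
of the stated form. So we only have to justify the inequality $e(a,Y)<e(b,Y)$ in
Lemma~\ref{lem:deal} without assuming $d(a)=d(b)$. Deal to the vertices of $C$ in
nonincreasing order of degree. The deck has $\sum_{v\in C}d(v)$ cards, so each $v\in C$
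receives exactly $d(v)$ of them. For $X=V\setminus Y$ we have $e(a,X)>t(a,X)$ and
$e(b,X)<t(b,X)$, and hence $e(a,Y)<t(a,Y)$ and $e(b,Y)>t(b,Y)$. Now (\ref{eq:fair}) gives
$e(b,Y)\ge t(b,Y)+1\ge t(a,Y)>e(a,Y)$.
\end{proof}

\noindent
A difference of two cannot be allowed. Take the three classes $\{u_i,w_i\}$, with indices
modulo $3$, and the triangle $u_0u_1u_2$. Add the edges $w_iu_{i+1}$ to get $G$, and the
edges $w_iu_{i-1}$ to get $H$. In both graphs $d(u_i)=3$ and $d(w_i)=1$, any two classes are
joined by two edges, and no edge lies inside a class. But in $G$ the only neighbor of $w_i$
is also a neighbor of $u_i$, so no swap of the required form is available.

\section{Further directions}\label{sec:further}
\noindent
Our proof says nothing about the mixing time of the random walk on realizations. Rapid
mixing has been proved for two degree classes \cite{AK}, and for the walk restricted to
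balanced realizations \cite{EMT}. Fixing the edge counts on finer and finer partitions
divides the space of realizations into nested pieces, each of which is connected by
Theorem~\ref{th:almost}. Can this decomposition be used to bound the mixing time?

\medskip\noindent
One may also ask whether a better choice of the splittings, for example cutting each class
into two nearly equal halves, leads to substantially shorter swap sequences with an equally
simple proof.

\end{document}
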